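\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\new{\mathsf{new}}
\newcommand\inp{\mathsf{in}}
\newcommand\outp{\mathsf{out}}
\newcommand\ite[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand\pub{\mathsf{pub}}
\newcommand\sign{\mathsf{sign}}
\newcommand\chk{\mathsf{check}}
\newcommand\blind{\mathsf{blind}}
\newcommand\unblind{\mathsf{unblind}}
\newcommand\ex{\mathsf{exp}}
\def\nameset{\mathsf{N}}
\def\conset{\mathsf{C}}
\def\Tscr{{\cal T}}

\begin{document}

\pagestyle{plain}

\title{Deciding Protocol Equivalence under Combinations of Intruder Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We study the equivalence problem for security protocols with a bounded
number of sessions: given two replication-free processes of the applied
pi calculus, can an active intruder tell them apart? Known decision
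procedures either exclude associative-commutative operators, or treat a
group theory with no other cryptographic primitive. We prove that trace
equivalence and labelled bisimilarity are decidable under every disjoint
combination of subterm convergent theories, exclusive-or and Abelian
groups (with or without homomorphisms), Diffie-Hellman exponentiation and
blind signatures. Processes may have else branches, private channels and
non-determinism. Without homomorphisms and blind signatures, both
problems are in {\sc conexptime}, and they are complete for this class
when pairing is available. We reduce both equivalences to one problem
about straight-line programs, solve that problem in each theory
separately, and show that algorithms for it can be combined for arbitrary
disjoint equational theories.
\end{abstract}

\section{Introduction}

Privacy requirements on a security protocol, such as anonymity,
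unlinkability or the secrecy of a vote, say that an intruder cannot
distinguish two situations. They are formalised as equivalences between
processes, usually in the applied pi calculus~\cite{AF01}. Whether such
an equivalence holds depends on the equations that the intruder can use,
and many protocols rely on operators with a rich algebra: exclusive-or in
RFID authentication, exponentiation in key exchange, blind signatures in
voting.

Weaker questions about these operators are well understood. Tiu and
Gor\'e~\cite{TG08} show that deduction from a fixed set of messages,
under blind signatures and disjoint AC-convergent theories, reduces to an
elementary problem in each constituent theory. Indistinguishability of
two fixed sequences of messages is also modular~\cite{AC06,ACD07}. For an
active intruder and a bounded number of sessions, reachability is
decidable under exclusive-or~\cite{CS03,CKRT03a}, Diffie-Hellman
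exponentiation~\cite{CKRT03b,MS05} and blind signatures~\cite{BCD14}, and
there is again a combination theorem~\cite{CR05}.

Much less is known about equivalence against an active intruder (see
\cite{CKR20} for a survey). The most general result for unrestricted
finite processes is due to Cheval, Kremer and Rakotonirina~\cite{CKR24}.
It covers subterm convergent destructor theories, and so none of the
three operators above. Equivalence of two constraint systems is decidable
for group theories taken in isolation~\cite{DKP12}. The procedures that
handle exclusive-or together with other primitives~\cite{BDGK17,DHRS18}
come with no general guarantee of termination. To our knowledge,
decidability was open even for exclusive-or with one hash function.

There are two difficulties. The intruder's computations must work in many
executions at once, so a simplification that is harmless in one execution
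may change another. And in a group, the coefficients chosen for one input
multiply messages that depend on earlier inputs, which leads to
non-linear equations. We meet both with one observation: an execution
needs to be followed only until the intruder has recognised it. Up to
that point, all the executions being compared satisfy the same visible
equations. A step of the intruder which recomputes a known message in one
of them is therefore redundant in all of them, and an equation in one of
them can be transported to another.

We prove two main results. The first is a combination theorem. We reduce
trace equivalence and labelled bisimilarity to solving what we call {\em
scenarios}, and we show that if scenarios can be solved in each of
several disjoint theories, then they can be solved in the union. The
theories need only be consistent. The second result is that both
equivalences are decidable under any disjoint union of subterm convergent
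theories, group theories over finitely generated commutative rings,
Diffie-Hellman exponentiation and blind signatures. This includes all the
example theories of~\cite{TG08}. For the standard primitives together
with exclusive-or, Abelian groups and exponentiation, the problems are
{\sc conexptime}-complete, as they are in~\cite{CKR24} without these
operators.

Section~\ref{sec:proc} recalls the calculus. Section~\ref{sec:scen}
introduces scenarios and reduces the two equivalences to them.
Section~\ref{sec:normal} gives a normal form for their solutions.
Section~\ref{sec:examples} treats the individual theories, and
Section~\ref{sec:comb} their combination. The proofs are in the appendix.

\section{Process equivalence under equational theories}
\label{sec:proc}

Terms are built from variables, an infinite set $\nameset$ of private
{\em names}, an infinite set $\conset$ of public {\em constants}, and a
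finite signature $\Sigma_E$ of public function symbols. The axioms of the
equational theory $E$ mention only variables and symbols of $\Sigma_E$.
We write $\approx$ for equality modulo $E$. All theories are assumed to be
{\em consistent}, that is, $x \not\approx y$ for distinct variables.
A {\em message} is a ground term modulo $E$. Terms are represented as
directed acyclic graphs, and in complexity statements $E$ is fixed.

A {\em recipe} is a term without names. A {\em frame} $\Phi$ is a finite
sequence of messages, and $\xi\Phi$ is the result of substituting these
messages for the variables $x_1, x_2, \ldots$ of the recipe $\xi$. Two
frames $\Phi$ and $\Psi$ of length $k$ are {\em statically equivalent}
if, for all recipes $\xi$ and $\zeta$ over $x_1,\ldots,x_k$,
$$
\xi\Phi \approx \zeta\Phi \qquad \hbox{iff} \qquad \xi\Psi \approx \zeta\Psi.
$$

Processes are given by the grammar
$$
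P, Q ::= 0 \ \mid\ (P\,|\,Q) \ \mid\ \inp(u,x).P \ \mid\ \outp(u,v).P
\ \mid\ \ite{u = v}{P}{Q}
$$
where $u$ and $v$ are terms, and parallel composition is associative and
commutative with unit $0$. As there is no replication and all names are
private, no restriction operator is needed. A {\em configuration} is a
closed process with a frame, and $P$ is identified with the configuration
whose frame is empty. Figure~\ref{fig:lts} gives the transitions. Each has
exactly one {\em side condition}.

\begin{figure}[t]
$$
\begin{array}{rcll}
((\ite{u=v}{P}{Q})\,|\,R,\ \Phi) & \xrightarrow{\tau} & (P\,|\,R,\ \Phi)
 & \hbox{if } u \approx v\\
((\ite{u=v}{P}{Q})\,|\,R,\ \Phi) & \xrightarrow{\tau} & (Q\,|\,R,\ \Phi)
 & \hbox{if } u \not\approx v\\
(\outp(u,v).P\,|\,\inp(u',x).Q\,|\,R,\ \Phi) & \xrightarrow{\tau}
 & (P\,|\,Q[v/x]\,|\,R,\ \Phi)\ & \hbox{if } u \approx u'\\
(\inp(u,x).P\,|\,R,\ \Phi) & \xrightarrow{\inp(\xi,\zeta)}
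 & (P[\zeta\Phi/x]\,|\,R,\ \Phi) & \hbox{if } \xi\Phi \approx u\\
(\outp(u,v).P\,|\,R,\ \Phi) & \xrightarrow{\outp(\xi)}
 & (P\,|\,R,\ \Phi v) & \hbox{if } \xi\Phi \approx u
\end{array}
$$
\caption{Transitions between configurations.}
\label{fig:lts}
\end{figure}

Two processes are {\em trace equivalent} if, for every run of either one,
the other has a run with the same sequence of non-$\tau$ labels and a
statically equivalent final frame. {\em Labelled bisimilarity} is the
largest symmetric relation on configurations such that related
configurations have statically equivalent frames, and every transition of
one is matched by a run of the other, with the same non-$\tau$ labels,
leading to related configurations. It implies trace equivalence.

\section{Scenarios and decidability}
\label{sec:scen}

An attack on either equivalence involves finitely many executions, which
share the intruder's recipes. A scenario records these executions and
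leaves the recipes unknown.

A {\em program} is a finite sequence of {\em lines}. A line is a {\em
move}, an {\em observation} or a {\em hidden line}. Moves and
observations are {\em visible}. Each line $\ell$ other than a move has an
{\em instruction}, either $\ell := \new$ or $\ell := t$, where $t$ is a
term without names whose variables are earlier lines. Moves stand for the
messages computed by the intruder, and observations for those it
receives.

\begin{definition}
A {\em scenario} consists of the following.
\begin{enumerate}
\item A finite tree of lines, the {\em main tree}, each branch of which is
a program.
\item Finitely many further programs, the {\em rivals}. The visible lines
of a rival are an initial segment of the visible lines of some branch,
with the same division into moves and observations. A rival has its own
hidden lines and its own instructions for the observations. Some rivals
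are marked as {\em separated}.
\item Finitely many {\em conditions} $k = \ell$ or $k \neq \ell$, each on
two lines of one branch or of one rival.
\end{enumerate}
The branches and the rivals are the {\em worlds} of the scenario. Its size
is the total size of its worlds and conditions.
\end{definition}

A {\em strategy} $\sigma$ assigns to each move $p$ a recipe $\sigma(p)$
over the visible lines preceding $p$. This recipe serves as the
instruction of $p$ in every world containing $p$. Each line then has a
{\em value} in each world containing it: the $\new$ lines denote distinct
names, and the other lines are evaluated in order. A rival {\em agrees} on
an initial segment of its visible lines if their values in the rival and
their values in the main tree form statically equivalent frames.

\begin{definition}
A strategy is a {\em solution} if it satisfies all the conditions, and no
separated rival agrees on the whole sequence of its visible lines. It is
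{\em coherent} if every rival agrees on the visible lines preceding each
of its moves.
\end{definition}

For example, suppose that a tag with key $k$ answers a challenge $x$ with
$h(x \oplus k)$. Take as the main tree the program
$$
k := \new; \quad p; \quad o_1 := h(p \oplus k); \quad q; \quad o_2 := h(q \oplus k)
$$
with moves $p$ and $q$, and take one separated rival in which $o_2$ uses
a second key. Then $\sigma(p) = \sigma(q) = 0$ is a coherent solution,
since $o_1$ and $o_2$ are equal in the main tree only. It shows that two
sessions of the same tag can be linked.

\begin{definition}
A theory $E$ is {\em solvable} if some terminating algorithm accepts every
scenario over $E$ that has a coherent solution, and rejects every scenario
that has no solution. It is {\em {\sc np}-solvable} if this can be done
in non-deterministic polynomial time.
\end{definition}

Either answer is allowed when there are solutions but no coherent ones.
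Thus we may assume coherence when we start to simplify a solution, but we
never have to verify it.

\begin{proposition}
\label{prop:reduction}
For each of the two equivalences there is a non-deterministic exponential
time algorithm which, given $P$ and $Q$, outputs a scenario, such that:
\begin{enumerate}
\item if $P$ and $Q$ are inequivalent, then some output has a coherent
solution;
\item if some output has a solution, then $P$ and $Q$ are inequivalent.
\end{enumerate}
\end{proposition}

The following is an immediate consequence.

\begin{theorem}
\label{thm:decide}
If $E$ is solvable, then trace equivalence and labelled bisimilarity under
$E$ are decidable. If $E$ is {\sc np}-solvable, then they are in
{\sc conexptime}.
\end{theorem}

The lower bound of~\cite{CKR24} adapts to our semantics, and else
branches make its proof short.

\begin{proposition}
\label{prop:hard}
If $E$ includes the pairing equations
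$\mathsf{fst}(\langle x,y\rangle) \approx x$ and
$\mathsf{snd}(\langle x,y\rangle) \approx y$, then both equivalences are
{\sc conexptime}-hard.
\end{proposition}

\section{Normal solutions}
\label{sec:normal}

By adding hidden lines, we may assume that each instruction of a scenario
is $\new$, a {\em copy} of a line, or a single symbol applied to lines.
Here a constant counts as a symbol with no arguments. We now break up the
intruder's recipes in the same way.

An {\em extension} of a scenario $S$ is obtained by adding {\em auxiliary
moves} in two kinds of places. They may be inserted just before a move of
$S$, in all the worlds containing that move. They may also be appended to
a separated rival, forming its {\em tail}; the tail is then attached to the
main tree as a new branch, starting from the last visible line of that
rival. A solution of an extension gives a solution of $S$, by unfolding
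the auxiliary moves.

The {\em pattern} of a world under a strategy is the equivalence relation
on its lines of having the same value. Given an equivalence relation on
the lines of a program, a {\em first line} is one that comes first in its
class. An auxiliary move is {\em idle} if it is alone in its class in the
pattern of every world containing it. All other lines are {\em busy}.

A {\em class of tests} $\Tscr$ is a set of equations between recipes which
contains $x = y$ and is closed under replacing variables by variables.
A rival {\em $\Tscr$-agrees} on an initial segment of its visible lines if
the same tests of $\Tscr$ over these lines hold in the rival and in the
main tree.

\begin{lemma}
\label{lm:normal}
Let $\Tscr$ be a class of tests and let $S$ be a scenario of size $n$ with
a coherent solution. Then some extension of $S$ has a solution such that:
\begin{description}
\item[N1] each move of $S$ is a copy, and each auxiliary move applies a
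single symbol to lines;
\item[N2] every rival $\Tscr$-agrees on the visible lines preceding each
of its moves, and no separated rival $\Tscr$-agrees on all its visible
lines;
\item[N3] at most $K = 2n(n+2)$ auxiliary moves are busy.
\end{description}
\end{lemma}

We call such a solution {\em normal}. By N1, an idle move is used only by
other auxiliary moves. The lemma holds in every theory, and the remaining
work is to dispose of the idle moves. For rewrite systems we replace them
by constants, adapting a technique from reachability analysis~\cite{RT03}.

Call a convergent rewrite system {\em one-step} if $r\theta$ is normal
whenever $l \to r$ is a rule and the immediate subterms of $l\theta$ are
normal. We identify values with normal forms. Consider a line that applies
$f$ to the values $M_1,\ldots,M_k$ in some world. If $f(M_1,\ldots,M_k)$ is
normal, the line {\em builds} this term, and {\em touches} only this term.
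Otherwise we fix a rule $l \to r$ with $l\theta = f(M_1,\ldots,M_k)$. The
line then touches the terms $s\theta$, where $s$ is a non-variable proper
subterm of $l$ or a non-variable subterm of $r$. Copies and $\new$ lines
touch nothing.

\begin{lemma}
\label{lm:freeze}
Consider a normal solution over a one-step system. Let $D$ be a set of
idle moves such that in no world does a line outside $D$ touch the value
of a move in $D$. Then replacing the recipes of the moves in $D$ by
distinct fresh constants changes no pattern.
\end{lemma}

\section{Some example theories}
\label{sec:examples}

We now show that four kinds of theories are solvable. In view of
Section~\ref{sec:comb}, each can be studied with no other function symbol
present.

\paragraph{Subterm convergent theories.}
These are given by a finite convergent rewrite system in which each
right-hand side is a proper subterm of the left-hand side or a ground
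normal form~\cite{AC06}. They cover pairs, hash functions, symmetric and
public key encryption, and signatures. We need no division of the symbols
into constructors and destructors. Lemmas~\ref{lm:normal}
and~\ref{lm:freeze} give a solution of polynomial size.

\begin{proposition}
\label{prop:subterm}
Every subterm convergent theory is {\sc np}-solvable.
\end{proposition}

\paragraph{Exclusive-or and Abelian groups.}
Let $A = \mathbb{Z}[h_1,\ldots,h_r]/I$ be a non-zero commutative ring. The
{\em group theory} $E_A$ is the theory of $A$-modules, in the signature
$+, -, 0, h_1,\ldots,h_r$. The rings $\mathbb{Z}/2$ and $\mathbb{Z}$ give
exclusive-or and Abelian groups, and $(\mathbb{Z}/2)[h]$ and $\mathbb{Z}[h]$
give their extensions with a homomorphism.

Here we take as unknowns the values of the moves in the main tree. The
intruder can subtract its own earlier moves from each observation, so the
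values available for a move form a fixed module, as
in~\cite{CKRT03b,MS05}. The values in a rival need not depend linearly on
our unknowns. However, an equation in a rival is either unsatisfiable or
can be tested by a fixed recipe, and coherence lets us evaluate that
recipe in the main tree instead.

\begin{proposition}
\label{prop:group}
Every group theory $E_A$ is solvable. If $A$ is $\mathbb{Z}$ or
$\mathbb{Z}/m$, then the algorithm runs in polynomial time.
\end{proposition}

\paragraph{Diffie-Hellman exponentiation.}
This theory has an Abelian group $(\cdot, {}^{-1}, 1)$ and a binary symbol
$\ex$, with
$$
\ex(x,1) \approx x \qquad \ex(\ex(x,y),z) \approx \ex(x, y\cdot z).
$$
The intruder and the protocol may use all these operations, nested in any
way. We bound the number of exponentiations by the intruder, and then
reduce the problem to Abelian groups.

\begin{proposition}
\label{prop:dh}
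The Diffie-Hellman theory is {\sc np}-solvable.
\end{proposition}

\paragraph{Blind signatures.}
With explicit destructors, the signature rules of~\cite{TG08} become
$$
\begin{array}{c}
\chk(\sign(x,y),\pub(y)) \to x \qquad \unblind(\blind(x,y),y) \to x\\[2pt]
\unblind(\sign(\blind(x,y),z),y) \to \sign(x,z).
\end{array}
$$
The last rule creates a new term. The intruder can blind a message many
times, have it signed, and remove the layers one by one, and the same
sequence of unblindings may meet different layers in different worlds. We
treat these sequences as unknowns in word equations.

\begin{proposition}
\label{prop:blind}
The theory of blind signatures is solvable.
\end{proposition}

\section{Combining disjoint theories}
\label{sec:comb}

Let $E$ be the union of consistent theories $E_1,\ldots,E_m$ with pairwise
disjoint signatures. Split $\conset$ into infinite sets
$\conset_1,\ldots,\conset_m$, let $\conset_i$ serve as the set of public
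constants of $E_i$, and put $\Sigma_i = \Sigma_{E_i} \cup \conset_i$. An
{\em $i$-term} is a term over $\Sigma_i$ and variables. The following fact
underlies variable abstraction in unification theory~\cite{BS96,BS98}.

\begin{lemma}
\label{lm:structure}
The messages can be partitioned into $\nameset, Y_1, \ldots, Y_m$ so that,
for each $i$, they form as a $\Sigma_i$-algebra the free $E_i$-algebra on
the set $X_i$ of messages outside $Y_i$.
\end{lemma}

A program, with its recipes filled in, is {\em coloured} if each line other
than a $\new$ line has a colour $i$ and its instruction is an $i$-term.
Let $\sim$ be an equivalence relation on its lines. The {\em
$i$-projection} with respect to $\sim$ is the program over $E_i$ obtained
as follows. Each line with a colour other than $i$ becomes $\new$ if it is
a first line, and otherwise becomes a copy of the first line of its class.
As in the Nelson-Oppen method~\cite{NO79}, the theories need to share only
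the relation $\sim$.

\begin{lemma}
\label{lm:project}
A coloured program has pattern $\sim$ if and only if all its projections
with respect to $\sim$ have pattern $\sim$. In that case, an equation
between $i$-terms over its lines holds in the program if and only if it
holds in the $i$-projection.
\end{lemma}

An idle move of colour $j$ can now be eliminated much like a cut. The
moves of colour $j$ that use it can recompute it. To every other theory it
is a new name in all worlds, so a fresh constant does as well. Let $\Tscr$
consist of the equations whose two sides are $i$-terms for the same $i$.

\begin{lemma}
\label{lm:eliminate}
If $S$ has a coherent solution, then some extension of $S$ with at most
$K$ auxiliary moves has a solution which satisfies N2 for $\Tscr$ and in
which each recipe is an $i$-term for some $i$.
\end{lemma}

\begin{theorem}
\label{thm:comb}
If $E_1,\ldots,E_m$ are solvable, then so is their disjoint union. The same
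holds for {\sc np}-solvability.
\end{theorem}

Theorems~\ref{thm:decide} and~\ref{thm:comb}, with
Propositions~\ref{prop:hard}--\ref{prop:blind}, give our decidability
result.

\begin{theorem}
\label{thm:main}
Let $E$ be a finite disjoint union of subterm convergent theories, group
theories $E_A$, Diffie-Hellman theories and theories of blind signatures.
Then trace equivalence and labelled bisimilarity under $E$ are decidable.
If each constituent is subterm convergent, exclusive-or, Abelian groups or
Diffie-Hellman, then both problems are in {\sc conexptime}, and they are
{\sc conexptime}-complete when $E$ includes pairing.
\end{theorem}

\section{Conclusion and related work}
\label{sec:rel}

We have shown that equivalence of finite processes can be decided one
theory at a time, and we have carried this out for the usual algebraic
operators. The overall plan, a normal form followed by a separate problem
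in each theory, is the one that Tiu and Gor\'e~\cite{TG08} use for ground
deduction. Theorem~\ref{thm:comb} is the counterpart for active
equivalence of their combination result and of those for static
equivalence~\cite{ACD07} and reachability~\cite{CR05}.

Baudet~\cite{Bau05} and Chevalier and Rusinowitch~\cite{CR12} decide the
equivalence of two constraint systems under subterm convergent theories,
without disequations. Our programs are close to the symbolic derivations
of~\cite{CR12}. Else branches and non-determinism are handled for fixed
primitives in~\cite{CCD11}, and for subterm convergent destructor theories
in~\cite{CKR24}. Coherence is related to the partition trees
of~\cite{CKR24}, which also keep statically equivalent executions
together. That work discards terms in which a destructor fails, whereas we
follow~\cite{AF01} and treat them as ordinary messages.

Delaune, Kremer and Pasaila~\cite{DKP12} reduce the equivalence of two
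constraint systems over a group theory to equations over the associated
ring. Proposition~\ref{prop:group} uses the same correspondence, and also
allows disequations and many simultaneous executions, both of which the
combination theorem requires. It does not conflict with the undecidability
of deducibility constraints for Abelian groups with a
homomorphism~\cite{Del06}. Such constraints can bind a variable by matching
modulo the theory, for instance $x$ in $h(x) - x$, whereas an input in the
applied pi calculus binds a whole message.

We have not determined the complexity in the presence of blind signatures
or homomorphisms. Theories in which encryption or exponentiation
distributes over a group operator are not disjoint unions of those
treated here, and are not covered. Finally, our algorithms guess a great
deal, and a practical procedure would have to find the patterns lazily.

\newpage
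\appendix

\section{Proofs}

We often use the following consequence of consistency: in a free algebra,
no free generator lies in the subalgebra generated by the others. Indeed,
if $x \approx t$ and $x$ does not occur in $t$, then also $y \approx t$, and
so $x \approx y$. In particular, the value of a $\new$ line differs from
all earlier values.

\subsection{Proofs for Section~\ref{sec:scen}}

\paragraph{\bf Proposition~\ref{prop:reduction}}
\begin{proof}
A {\em formal step} is a transition whose side condition is ignored and
whose recipes are left unknown. Each step consumes a prefix or a
conditional. So formal runs have linear length, and there are at most
exponentially many of them.

A formal run translates into a program of polynomial size. The program
starts with a $\new$ line for each name. Each unknown recipe becomes a
move, each message added to the frame becomes an observation, and the
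other terms used by a step become hidden lines. An input variable is
replaced by the line holding its value. Each side condition is then a
condition on two lines. Recipes for the run form a strategy, and a strategy
unfolds into recipes for the run. Since moves are computed by the same
recipes on both sides, agreement on visible lines is the same as static
equivalence of the frames formed by the observations among them.

{\em Trace equivalence.} Guess one of the processes, say $P$, and a formal
run of it. Its program, with all its side conditions, is the main tree.
For each formal run of $Q$ with the same sequence of inputs and outputs,
guess a prefix of its program and make it a rival. Either mark this rival
as separated, or impose the negation of one side condition whose lines lie
in the prefix.

A solution gives a run of $P$ for which every candidate run of $Q$ is
impossible or has an inequivalent frame. Conversely, suppose that a run of
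$P$ is unmatched, and use its recipes as the strategy. For each formal run
of $Q$, take the shortest prefix that contains a false side condition or
fails to agree. By minimality there is agreement before each move of this
prefix, so the solution is coherent.

{\em Bisimilarity.} Guess a tree whose nodes are pairs of formal runs, of
$P$ and of $Q$, with the empty runs at the root. An inner node carries a
formal step of one side, the {\em challenge}. It has one child for each
formal {\em response}, that is, each formal continuation of the other side
with the same non-$\tau$ actions. Each leaf is marked either as separated,
or with the negation of a side condition of the response leading to it.
In addition, each inner node has an extra leaf, marked with the side
condition of its challenge. The depth is linear and the branching is at
most exponential, so the tree has exponential size.

Translate this tree as follows. The moves of a challenge are placed first,
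and are shared by all the children and by both sides. The other lines of
the challenge and of the response are placed separately in each child. An
extra leaf gets only the hidden lines of its side condition. The $P$-sides
form the main tree, and the $Q$-side of each leaf is a rival. The marks on
the leaves give the conditions and the separated rivals.

Under a solution, the formal runs at each node determine two
configurations. We show from the leaves upwards that these are not
bisimilar at any separated leaf or inner node. For a separated leaf this
is clear. At an inner node the challenge is a real transition, by the extra
leaf. A real response leads to a child that is not marked with a negated
side condition, hence to a pair that is not bisimilar.

Conversely, suppose that $P$ and $Q$ are not bisimilar. A non-bisimilar
pair with inequivalent frames is made a separated leaf. Any other
non-bisimilar pair has a transition all of whose real responses lead to
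non-bisimilar pairs. Take it as the challenge, with its recipes, mark each
impossible response with the negation of a false side condition, and
continue with the real responses. Moves are made only at pairs with
equivalent frames, so the solution is coherent.
\qed
\end{proof}

\paragraph{\bf Proposition~\ref{prop:hard}}
\begin{proof}
As in~\cite{CKR24}, we use succinct 3SAT, which is
{\sc nexptime}-complete~\cite{PY86}. An instance is a circuit that maps the
index of a clause to its three literals, over variables indexed by strings
of $k$ bits. Let $c, \mathsf{t}, \mathsf{f}$ be constants. A message $x$
defines a valuation: a variable is true if the sequence of $k$ projections
given by its index takes $x$ to $\mathsf{t}$. Every valuation is defined by
a tree of pairs of constants, which the intruder can build.

Write $P + Q$ for the internal choice
$\outp(d,c)\,|\,\inp(d,y).P\,|\,\inp(d,y).Q$, with $d$ a fresh name. Let
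$T(x)$ choose the bits of a clause index, evaluate the circuit, and look up
the three variables in $x$. It performs $\outp(c,c)$ if the clause is
false, and stops otherwise. The result of each choice, gate and
conditional projection is passed to the rest of the process over a fresh
private channel, so $T$ has polynomial size. Consider
$$
\inp(c,x).T(x) \qquad\hbox{and}\qquad \inp(c,x).(T(x) + \outp(c,c)).
$$
After the input of a satisfying valuation, only the second process can
output, so the two are not trace equivalent. If the formula is
unsatisfiable, then for every $x$ the process $T(x)$ can silently reach a
state bisimilar to $\outp(c,c)$. Hence $T(x)$ and $T(x) + \outp(c,c)$ are
bisimilar, and so are the two processes.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:normal}}

\paragraph{\bf Lemma~\ref{lm:normal}}
\begin{proof}
Take a coherent solution. Before each move, insert auxiliary moves that
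compute its recipe one symbol at a time, and make the move itself a copy.
For each separated rival, choose an equation between recipes that holds on
exactly one side, and compute both recipes in the tail, one symbol at a
time. At the end of the tail, some test $x = y$ distinguishes the two sides.
Cut the tail at the first point where $\Tscr$-agreement fails. If it is
not empty, call its last move {\em final}. Now N1 and N2 hold.

Every rival $\Tscr$-agrees up to and including each of its non-final
moves. Outside the tail this follows from coherence, because applying the
same recipe on both sides preserves static equivalence. In the tail it
follows from the choice of the cut. Suppose that a non-final auxiliary
move $p$ has the same value as an earlier visible line $q$ in one world.
Then this holds in the main tree, and so in every world containing $p$.
Delete $p$ and use $q$ in its place. This changes no value, and it preserves
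N1, N2 and the agreement just stated. Repeat as long as possible.

Now the non-final auxiliary moves of a world have distinct values. The
world has at most $n$ lines from $S$ and at most one final move. Hence at
most $n+2$ of its auxiliary moves share their value with another line.
There are at most $2n$ worlds, which gives N3.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:freeze}}
\begin{proof}
Let $c_p$ be the constant chosen for $p \in D$, and fix a world. The moves
of $D$ in this world have distinct values. Define $\delta(M) = c_p$ if $M$
is the value of such a move $p$. Otherwise let $\delta$ keep the head of
$M$ and act recursively on its arguments. Substituting the old values for
the constants $c_p$ inverts $\delta$. So $\delta$ is injective on terms
without these constants, and it maps normal forms to normal forms.

It suffices to show, by induction on the lines, that each new value is the
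image of the old one under $\delta$. This is clear for moves in $D$, for
copies, and for $\new$ lines, whose values are not those of idle moves.
Let a line outside $D$ apply $f$ to $M_1,\ldots,M_k$. If it builds, then
its value is touched, so
$\delta(f(M_1,\ldots,M_k)) = f(\delta M_1,\ldots,\delta M_k)$, and this term
is normal. If it uses a rule $l \to r$ with substitution $\theta$, put
$x\theta' = \delta(x\theta)$. No term that it touches is replaced by a
constant. Hence $f(\delta M_1,\ldots,\delta M_k) = l\theta'$, which rewrites
to the normal form $r\theta' = \delta(r\theta)$.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:examples}}

\paragraph{\bf Proposition~\ref{prop:subterm}}
\begin{proof}
A subterm convergent system is one-step. Start every world with hidden
lines that build the ground right-hand sides. By induction, the set of
values of any initial segment of a world is closed under subterms, and a
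line that uses a rule repeats an earlier value. So an idle move always
builds, and touches only its own value.

Suppose that there is a coherent solution, and take a normal solution for
the class of tests $x = y$. There are polynomially many busy lines, and
each touches a bounded number of terms in each world. So only polynomially
many idle moves have a value that is touched by a busy line in some world.
Let $D$ consist of the other idle moves, and apply Lemma~\ref{lm:freeze}.
Then delete the moves of $D$ that are no longer used.

We obtain an extension of polynomial size and a strategy satisfying N1.
The conditions still hold, and each separated rival is still distinguished
from the main tree by a test $x = y$, since these facts depend only on the
patterns. The algorithm guesses such an extension and strategy, evaluates
all the worlds with shared subterms, and checks these facts. It accepts
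only if it has found a solution.
\qed
\end{proof}

\paragraph{\bf Proposition~\ref{prop:group}}
\begin{proof}
Given a system of linear equations over $A$, one can decide whether it has
a solution, find one, and find finitely many generators for the solutions
of the homogeneous system. For $\mathbb{Z}[h_1,\ldots,h_r]$
see~\cite{Asc04}; for a quotient, add unknown multiples of the generators
of $I$. Over $\mathbb{Z}$, hence over $\mathbb{Z}/m$, this takes polynomial
time~\cite{KB79}. We decide whether a coherent solution exists.

{\em Symbolic values.} Messages form the free $A$-module on
$\nameset \cup \conset$. Recipes are linear combinations of visible lines
and constants. Fix a world, and treat its moves as indeterminates. Then each
line and each recipe has a {\em symbolic value} $u + c$, where $u$ is a
combination of names, and $c$ is a combination of constants and moves. For
an observation $o$ with symbolic value $u_o + c_o$, the recipe
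$\hat o = o - c_o$ has value $u_o$ under every strategy.

Let $v_1, v_2, \ldots$ be the visible lines, and let $U_k$ be the span of
the $u_o$ for the observations among $v_1,\ldots,v_k$. Fix a strategy
$\sigma$. Modulo the recipes $p - \sigma(p)$ for the moves $p$ among these
lines, every recipe over $v_1,\ldots,v_k$ has the form
$\sum_o n_o \hat o + \gamma$, with $\gamma$ a combination of constants. This
follows by induction on $k$, replacing a move $p$ by $\sigma(p)$ and an
observation $o$ by $\hat o + c_o$. There are two consequences.
\begin{description}
\item[G1] The values of the recipes over $v_1,\ldots,v_k$ are exactly the
sums of an element of $U_k$ and a combination of constants.
\item[G2] The recipes over $v_1,\ldots,v_k$ with value $0$ are generated by
the $p - \sigma(p)$ and a finite set $Z_k$ that does not depend on $\sigma$.
The set $Z_k$ consists of the $\sum_o n_o \hat o$, where $(n_o)$ ranges over
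generators of the solutions of $\sum_o n_o u_o = 0$.
\end{description}

Let $x_p$ be the value of the move $p$ in the main tree. By G1, a family
$(x_p)$ arises from a strategy if and only if each $x_p$ lies in a fixed
module $V_p$, which contains all the constants. A {\em linear condition} is
a finite conjunction of equations $\sum_p a_p x_p = d$, with $a_p \in A$ and
$d$ a message. Falsity is a linear condition. So is the vanishing of a
given recipe in the main tree, and so is the equality of two of its lines.

{\em Transport.} Fix a rival, and a symbolic value $u + c$ in it whose moves
are among $v_1,\ldots,v_k$. We compute a linear condition which is
equivalent to the vanishing of $u+c$ in the rival, for every strategy under
which the rival agrees on $v_1,\ldots,v_k$. If $u$ is not in the rival's
$U_k$, then $u+c$ never vanishes, by G1. Otherwise write
$u = \sum_o g_o u_o$. Then $u + c$ is the symbolic value of the fixed recipe
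$\sum_o g_o \hat o + c$ over $v_1,\ldots,v_k$. By agreement, this recipe
vanishes in the rival if and only if it vanishes in the main tree.

{\em Agreement.} We next compute a linear condition $L_k$ which is
equivalent, for every strategy, to agreement of the rival on
$v_1,\ldots,v_k$. Let $L_0$ be true. If $v_{k+1}$ is a move, let
$L_{k+1} = L_k$. Suppose that it is an observation. By G2, agreement holds
if and only if the rival's $Z_{k+1}$ vanishes in the main tree and the main
tree's $Z_{k+1}$ vanishes in the rival. The first requirement is a linear
condition. The second concerns symbolic values whose moves are among
$v_1,\ldots,v_k$, so it can be transported when $L_k$ holds. Let $L_{k+1}$
be the conjunction of $L_k$ and these two linear conditions.

Coherence for the rival is $L_k$, where $v_k$ is its last move ($k = 0$ if
it has none). Under $L_k$, each equality between its lines can be
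transported. Separation is the negation of the last $L_j$. So a coherent
solution exists if and only if some family $x_p \in V_p$ satisfies a linear
condition $L$ and falsifies each of finitely many others.

{\em A generic solution.} Constants that occur in none of these conditions
can be set to zero in a solution of $L$. So, as $A$ is commutative, solving
$L$ with $x_p \in V_p$ is a finite linear system over $A$. Reject if it has
no solution, and otherwise let $x^0$ be one. Let $y^1,\ldots,y^s$ generate
the vectors $y$ over $A$ with $\sum_p a_p y_p = 0$ for all the equations of
$L$. With fresh constants $c_1,\ldots,c_s$, put
$$
x^*_p = x^0_p + y^1_p c_1 + \cdots + y^s_p c_s .
$$
Then $x^*_p \in V_p$, and $x^*$ satisfies $L$. Suppose that $x^*$ satisfies
an equation $\sum_p b_p x_p = d$ from one of the other conditions. Comparing
coefficients, $x^0$ satisfies it, and $\sum_p b_p y^j_p = 0$ for all $j$. For
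any solution $x$ of $L$, the coefficients of a given name or constant in
$x - x^0$ form a combination of the $y^j$. So $x$ satisfies the equation
too. It therefore suffices to check that $x^*$ falsifies each of the other
conditions.

The algorithm solves polynomially many linear systems, and the output of
one is fed to another only to a bounded depth. For $\mathbb{Z}$ and
$\mathbb{Z}/m$, symbolic values have polynomial size, so the total time is
polynomial.
\qed
\end{proof}

For Diffie-Hellman exponentiation we use the usual normal forms. The
messages form a free Abelian group. Its generators are the names, the
constants and the {\em powers} $\ex(b,e)$, where $b$ is not a power and
$e \neq 1$. Every message equals $\ex(b,e)$ for a unique non-power $b$ and a
unique $e$.

A {\em group word} is a recipe without $\ex$. We consider programs whose
lines are $\new$ lines, {\em group lines}, whose instructions are group
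words, and {\em power lines} $\ell := \ex(q,g)$, where $q$ is a line and $g$
is a group word. Given an equivalence relation $\sim$, the {\em group
projection} makes each first power line $\new$, and makes each other power
line a copy of the first line of its class. We also define a line $r(\ell)$
and a group word $e(\ell)$. For a first power line $\ex(q,g)$ they are
$r(q)$ and $e(q)\cdot g$. For any other first line they are $\ell$ and $1$.
The remaining lines inherit them from the first line of their class.

\begin{lemma}
\label{lm:dh}
Such a program has pattern $\sim$ if and only if its group projection has
pattern $\sim$ and, for each power line $\ell := \ex(q,g)$ and each earlier
line $k$,
$$
\ell \sim k \quad\hbox{iff}\quad
r(q) = r(k) \hbox{ and } e(q)\cdot g = e(k) \hbox{ holds in the projection.}
\eqno(*)
$$
In that case, the same equations between group words hold in the program and
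in the projection.
\end{lemma}
\begin{proof}
Suppose that the program has pattern $\sim$ on an initial segment. By the
axioms, each line $\ell$ of the segment has the value of
$\ex(r(\ell),e(\ell))$. We show along the segment that the value of a first
line is a power exactly when the line is a power line. As long as this
holds, the $\new$ lines of the projection correspond to distinct names and
powers. This correspondence extends to a group embedding, which fixes the
constants and maps the values in the projection to those in the program.
If the next line is a group line, its value lies in the image of the
embedding. So if that value is a power, it is an earlier value. If the next
line is $\ex(q,g)$, its value is that of $\ex(r(q), e(q)\cdot g)$. So if it
is not a power, it is the earlier value of $r(q)$. This proves the
assertion, and the embedding gives the last sentence of the lemma.

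We prove the equivalence by induction on the length. Assume that both sides
hold before the last line. If this is a $\new$ line or a group line, it
equals the same earlier lines in the program and in the projection, by the
embedding. If it is a power line, the projection has pattern $\sim$ by
construction. The lines $r(k)$ are first lines whose values are not powers.
So, by uniqueness of normal forms, the right side of $(*)$ says exactly that
$\ell$ and $k$ have the same value in the program.
\qed
\end{proof}

\paragraph{\bf Proposition~\ref{prop:dh}}
\begin{proof}
Suppose that there is a coherent solution. Take a normal solution for the
class of equations between group words, and fix a distinguishing test for
each separated rival.

Let $p := \ex(q,g)$ be an idle power move, and let $c$ be a fresh constant.
Replace each recipe $\ex(p,g')$ by $\ex(q, g\cdot g')$. Then replace $p$ by
$c$ in all group words, including the fixed tests, and delete $p$. Consider
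a world that contained $p$, with its old pattern restricted to the
remaining lines. In the old projection $p$ was a $\new$ line. The values in
the new projection arise from the old ones by exchanging that name with $c$.
The lines $r(\ell)$ are unchanged, and the words $e(\ell)$ change only by the
substitution of $c$ for $p$. By Lemma~\ref{lm:dh}, the pattern is preserved.
Moreover, a test holds now if and only if it held before with $p$ in place
of $c$. Lines that do not come after $p$ keep their values. Hence N2 is
preserved.

Repeating this removes all idle power moves. Next, unfold and delete each
idle group move that is not the first argument of a power move. Finally,
compute the exponent of each power move by a group move just before it.
These two steps change no value, and they preserve N2 because tests are
closed under substitution of group words. At most $3K$ auxiliary moves
remain, and each power move applies $\ex$ to two lines.

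The algorithm guesses an extension with at most $3K$ auxiliary moves, its
power moves and their arguments. It also guesses a relation $\sim$ for each
world, satisfying the conditions and compatible on common prefixes of
branches. The group projections form a scenario over Abelian groups, in
which the power moves have become observations. Its conditions state the
patterns and $(*)$, using extra hidden lines for the words in $(*)$; a guess
with $\ell \sim k$ and $r(q) \neq r(k)$ is rejected. Its separated rivals are
the original ones. We apply Proposition~\ref{prop:group} to it. By
Lemma~\ref{lm:dh}, each of its solutions yields a solution of the extension.
By the same lemma and N2, the solution constructed above yields a coherent
solution of it, for the right guess.
\qed
\end{proof}

\paragraph{\bf Proposition~\ref{prop:blind}}
\begin{proof}
Call the second argument of $\blind$ or $\unblind$ a {\em key}. For a word
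$Y = y_1\cdots y_k$ of keys, put
$$
\begin{array}{l}
B(t,Y) = \blind(\cdots\blind(t,y_1)\cdots,y_k),\\
U(t,Y) = \unblind(\cdots\unblind(t,y_k)\cdots,y_1).
\end{array}
$$
The rewrite system is one-step, and the set of values of an initial segment
of a world is closed under subterms. So in each world an idle move either
builds or uses the third rule. Suppose that there is a coherent solution,
and take a normal solution for the class of tests $x=y$. For this class, N2
depends only on the patterns. The first three steps simplify this solution,
and the fourth gives the algorithm.

{\em Step 1: anchors.} Let $H$ be the set of idle moves whose value is
touched by a busy line in some world. It has polynomial size. From each
$\unblind$ move in $H$, follow first arguments until reaching a line that is
not an idle $\unblind$ move. Call that line a {\em stem}, and call the moves
before it on this path {\em links}. The {\em anchors} are the busy visible
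lines, the members of $H$ and the stems. There are polynomially many.

Let $D$ consist of the idle moves that are not anchors, links or $\blind$
moves. We check the hypothesis of Lemma~\ref{lm:freeze}. It holds for busy
lines, and for idle moves that build. An idle move outside $D$ that uses the
third rule is a link. It touches its own value, the value of a link or a
stem, and a term headed by $\blind$. An idle move whose value is headed by
$\blind$ is a $\blind$ move. So none of these terms is the value of a move in
$D$, and we can turn all the moves of $D$ into constants.

{\em Step 2: keys.} For each idle move $p$ take a fresh {\em key constant}
$d_p$, and use it wherever $p$ is used as a key. We claim that no pattern
changes. In a given world, define $\delta$ and $\kappa$ on terms as follows.
The map $\delta$ keeps the head symbol, applies $\kappa$ to a key, and applies
$\delta$ to every other argument. The term $\kappa(M)$ is $d_p$ if $M$ is the
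value of the idle move $p$, and is $\delta(M)$ otherwise. Both maps are
injective, since substituting the old values for the $d_p$ inverts them. The
rules compare keys only with keys, and never extract them. So a rule applies
to the transformed arguments of a line exactly when it applies to the old
ones, and the results correspond under $\delta$. By induction, each new value
is the image of the old one under $\delta$. This proves the claim.

Every other key of an auxiliary move is a busy visible line. Replace it by
the earliest visible line with the same value. By N2, this is the same line
in all the worlds containing the move, and it is again busy.

{\em Step 3: iterated moves.} Starting from any visible line, follow first
arguments through the $\blind$ moves that are not anchors, and then through
the links that are not anchors. This expresses the line as $B(U(a,Y),Y')$,
where $a$ is an anchor or a constant, and $Y$ and $Y'$ are words of keys. We
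can therefore delete all the auxiliary moves other than anchors, and
recompute each argument of an anchor by at most three moves just before it.
We obtain an extension of polynomial size, and a solution with the following
properties.
\begin{itemize}
\item Each recipe is a copy, a single symbol applied to lines, or an {\em
iterated} recipe $B(q,Y)$ or $U(q,Y)$, where $q$ is a line.
\item Each letter of such a word $Y$ is a key constant, or an earlier visible
line that is the earliest visible line of its class in every world
containing the move. Key constants occur nowhere else.
\item Each separated rival is distinguished by a test $x = y$.
\end{itemize}

{\em Step 4: word equations.} The algorithm enumerates these extensions and
strategies, up to renaming of fresh constants, leaving the words $Y$
unknown. It also enumerates a relation $\sim$ for each world, compatible on
common prefixes of branches, which satisfies the conditions and provides the
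distinguishing tests. It remains to decide whether some words, over the
alphabets just described, realise these relations as patterns.

In each world, represent a class of $\sim$ by one letter: its earliest
visible line if there is one, and its first line otherwise. A key constant
is never the value of a line, since keys are never extracted. So, as long as
the pattern coincides with $\sim$, distinct letters denote distinct values.
The {\em packed form} of a value writes each maximal nest of $\blind$ or of
$\unblind$ as one $B$ or $U$, with a non-empty word of letters. Two values are
equal if and only if their packed forms have the same shape and the same
words.

We compute packed forms line by line, by a finite case analysis on the
unknown words. The symbols $\sign$ and $\pub$ are put on top of their
arguments. For $\chk$ we inspect shapes and make one comparison. A single
$\blind$ or $\unblind$ is an iterated one with a word of length one. An empty
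word leaves its argument unchanged. For a packed form $t$ and a non-empty
word $Y$, the cases are as follows.
\begin{itemize}
\item $B(t,Y)$ becomes $B(t',XY)$ if $t = B(t',X)$, and is already packed
otherwise.
\item For $U(t,Y)$ with $t = B(t',X)$ or $t = \sign(B(t',X),s)$, introduce
unknowns with $X = X'Z$ and $Y = Y'Z$, such that $X'$ is empty, or $Y'$ is
empty, or their last letters differ. Replace $X$ by $X'$ and $Y$ by $Y'$,
omitting any $B$ or $U$ with an empty word. If $t = B(t',X)$ and $X'$ is empty,
continue with $U(t',Y')$. Otherwise the result is normal and packed.
\item $U(t,Y)$ becomes $U(t',YX)$ if $t = U(t',X)$, and is already packed in
the remaining cases.
\end{itemize}
After each line we require that it equal exactly the earlier lines prescribed
by $\sim$. By induction on the lines, the resulting formula holds if and only
if the world has pattern $\sim$.

The conjunction over all the worlds is a positive existential formula. Its
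atoms are word equations, disequations, assertions that two last letters
differ, and restrictions on alphabets. An atom of the second or third kind
is witnessed by lengths or by two letters. If there are $j$ such atoms, we can
keep the at most $2j$ witnessing key constants and identify all the others.
So $2j+1$ key constants suffice. Over a finite alphabet, the existential
theory of word equations with regular constraints is
decidable~\cite{Mak77,Sch90}. The algorithm accepts if one of the formulas is
satisfiable, in which case the scenario has a solution. By Steps 1--3, it
accepts whenever there is a coherent solution.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:comb}}

\paragraph{\bf Lemma~\ref{lm:structure}}
\begin{proof}
We recall the amalgamation construction of~\cite{BS98}. Let $F_i(X)$ be the
free $E_i$-algebra on $X$, in the signature $\Sigma_i$. For $X \subseteq X'$
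we regard $F_i(X)$ as a subalgebra of $F_i(X')$. By consistency,
$F_i(X) \cap X' = X$. Put
$$
Y_i^0 = \emptyset, \qquad
X_i^k = \nameset \cup \bigcup_{j \neq i} Y_j^k, \qquad
Y_i^{k+1} = F_i(X_i^k) \setminus X_i^k,
$$
taking the new elements for different $i$ from disjoint sets. These sets
increase with $k$. Let $X_i$ and $Y_i$ be their unions. The set
$\nameset \cup Y_1 \cup \cdots \cup Y_m$ equals $F_i(X_i)$ for each $i$, so it
is a model of $E$, and it is generated by $\nameset$. Any map from $\nameset$
to a model of $E$ extends, stage by stage, from each $X_i^k$ to $F_i(X_i^k)$,
and the result is a homomorphism for every $\Sigma_i$. So this model is free
on $\nameset$, that is, it is the algebra of messages.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:project}}
\begin{proof}
Suppose that the program has pattern $\sim$ on an initial segment. We show
along the segment that each first line of colour $j$ has its value in $Y_j$.
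As long as this holds, the $\new$ lines of the $i$-projection have, in the
program, distinct values in $X_i$. By Lemma~\ref{lm:structure}, sending their
names to these values defines a $\Sigma_i$-embedding $\eta_i$ of the free
$E_i$-algebra on these names. By induction on the lines, $\eta_i$ maps the
values in the projection to the values in the program. Let the next line have
colour $j$. Its value lies in the image of $\eta_j$. If the value lies in
$X_j$, then it is a free generator, so it is one of the generators of that
image, and hence an earlier value. This proves the assertion. The embeddings
give the second part of the lemma.

We prove the equivalence by induction on the length. Assume that the program
and all its projections have pattern $\sim$ before the last line. If this is
a $\new$ line, then it differs from the earlier lines in all of them. Suppose
that it has colour $j$. By $\eta_j$, it equals the same earlier lines in the
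program and in the $j$-projection. In every other projection it equals, by
construction, exactly the earlier lines prescribed by $\sim$.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:eliminate}}
\begin{proof}
Take a normal solution for $\Tscr$. By N1 all the worlds are coloured, if we
give copies the colour $1$. Fix a distinguishing test for each separated
rival. We remove the idle moves one at a time, preserving the colours, the
patterns on the remaining lines, and N2. The lemma then follows from N3.

Let $p$ be idle and of colour $j$. For each $i \neq j$ choose a constant
$c_i \in \conset_i$ that does not occur in the scenario, the strategy or the
fixed tests. In the recipes and fixed tests of colour $j$, replace $p$ by
$\sigma(p)$. In those of colour $i \neq j$, replace $p$ by $c_i$. Then delete
$p$. Lines that do not come after $p$ keep their values.

Consider a world that contained $p$, and project it with respect to its old
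pattern, restricted to the remaining lines. Since $p$ was alone in its class,
no line was turned into a copy of $p$ by a projection, and the other first
lines are the same as before. In the $j$-projection, the values are
unchanged. For $i \neq j$, the move $p$ was a $\new$ line of the
$i$-projection. The new values arise from the old ones by the automorphism
that exchanges its name with $c_i$. So every projection keeps its pattern,
and by Lemma~\ref{lm:project} so does the world.

By the same lemma, tests can be evaluated in the projections. A test of colour
$j$ over the remaining lines keeps its truth value. A test of colour
$i \neq j$ holds now if and only if it held before with $p$ in place of $c_i$.
This translation is the same in every world containing $p$. Hence
$\Tscr$-agreement is preserved, and the modified fixed tests still distinguish
their rivals from the main tree.
\qed
\end{proof}

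\paragraph{\bf Theorem~\ref{thm:comb}}
\begin{proof}
Given $S$, colour each instruction by its symbol, and give copies the colour
$1$. Guess the following data, which have polynomial size:
\begin{itemize}
\item an extension $S'$ with at most $K$ auxiliary moves;
\item a colour for each move and for each separated rival;
\item an equivalence relation on the lines of each world, satisfying the
conditions of $S$ and compatible on common prefixes of branches.
\end{itemize}
Let $S_i$ be the scenario over $E_i$ formed by the $i$-projections of the
worlds. Moves of colour $i$ remain moves, and the other moves become
observations. The projection of a line depends only on the relation up to that
line, so the main tree projects to a tree. The conditions of $S_i$ state that
each world has exactly the guessed pattern. Its separated rivals are those of
colour $i$. Accept if, for each $i$, the algorithm for $E_i$ accepts $S_i$.

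Suppose that we accept. Then each $S_i$ has a solution $\sigma_i$. Together the
$\sigma_i$ form a strategy for $S'$, whose $i$-projections are the worlds of
$S_i$ under $\sigma_i$. By Lemma~\ref{lm:project}, each world of $S'$ has the
guessed pattern, so the conditions hold. A separated rival of colour $i$ is
distinguished in $S_i$ by an equation between $i$-terms, and by the same lemma
this equation distinguishes it in $S'$. Thus $S'$ has a solution, and so does
$S$.

Conversely, suppose that $S$ has a coherent solution. Guess the extension,
colours and patterns given by Lemma~\ref{lm:eliminate}, and give each separated
rival the colour of a distinguishing test. By Lemma~\ref{lm:project}, the
recipes of colour $i$ form a solution of $S_i$. The recipes over $E_i$ are
exactly the $i$-terms, so N2 and the same lemma show that this solution is
coherent. Hence every $S_i$ is accepted.

There are finitely many guesses, and each $S_i$ is computed from a guess in
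polynomial time. This proves both statements.
\qed
\end{proof}

\end{document}
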